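\documentclass[11pt]{article}
\usepackage{amsfonts, amsmath, amssymb, latexsym}

\numberwithin{equation}{section}
\newtheorem{definition}[equation]{Definition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\def\C{\mathbb C}
\def\F{\mathbb F}
\def\Ql{\overline{\mathbb Q}_\ell}
\def\cat{\mathcal C}
\def\cF{\mathcal F}
\def\cK{\mathcal K}
\def\cL{\mathcal L}
\def\cO{\mathcal O}
\def\cP{\mathcal P}
\def\one{\mathbf 1}
\def\pH{{}^{\mathfrak p}\!H}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
\newcommand{\uk}{U_q(\widehat{\mathfrak{sl}}_k)}
\newcommand{\ut}{U_q(\widehat{\mathfrak{sl}}_2)}
\newcommand{\pf}{\noindent {\it Proof:} }
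\newcommand{\epf}{\hfill $\Box$ \medskip}

\begin{document}

\title{\bf Extensions between Irreducible Modules for \\
the Quantum Affine Algebra $\uk$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $L,L'$ be finite-dimensional irreducible $\uk$-modules of type $1$, with $q$ transcendental. We determine the groups $\Ext^i(L,L')$ in all degrees.
\begin{enumerate}
\item[{\rm (i)}] For every $k$, the dimension of $\Ext^i(L,L')$ is a multiplicity in the weight filtration of an explicit direct image.
\item[{\rm (ii)}] For $k=2$, it is a sum of dimensions of weight-graded pieces of the cohomology of an explicit smooth variety. Linear inequalities on the Drinfeld polynomials $P,P'$ decide whether some $\Ext^i(L,L')$ is nonzero. When they hold, the last nonzero group has dimension $1$ and occurs in degree $(\deg P+\deg P')/2$.
\end{enumerate}
A formula of the same kind holds for all pairs of irreducible modules for a quiver Hecke algebra of type $ADE$.
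\end{abstract}

\section{The quantum affine algebra $\uk$ and its Ext groups}

The finite-dimensional irreducible modules for $\ut$ were classified by Chari and Pressley \cite{CP1}. Benkart and Terwilliger \cite{BT} showed that they are, up to a twist, also the finite-dimensional irreducible modules for the Borel subalgebra. The module category is far from semisimple, so a list of irreducible modules leaves a basic question open: in what ways can they be glued together? The blocks are known \cite{EM}. Self-extensions were studied in \cite{CMY}, and first extension groups for the classical loop algebra were found in \cite{Ko}. We do not know of a previous determination of the higher extension groups between arbitrary irreducible modules, even for $\ut$. In this paper we determine them for $\uk$.

\medskip
Fix $k\geq 2$ and a transcendental $q\in\C$. Let $\cat$ be the category of finite-dimensional $\uk$-modules of type $1$, and let $\one$ be the trivial module. The symbol $\Ext$ without a subscript means Yoneda Ext in $\cat$.

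For $a\in\C^\times$ and $l\geq1$, the {\it segment} $[a;l]$ is the set $\{a,aq^2,\ldots,aq^{2l-2}\}$, and $l$ is its {\it length}. A {\it multisegment} is a finite multiset of segments. The fundamental modules $V[a;l]$ of highest weight $\varpi_l$ are indexed by the segments with $l<k$. Put $V[a;k]=\one$. We choose the coproduct and the spectral parameter so that
\begin{equation}\label{eq:norm}
V[a;l+l']\subseteq V[a;l]\otimes V[aq^{2l};l']\qquad (l+l'\leq k).
\end{equation}
The irreducible modules $L(\mu)$ are indexed by the multisegments $\mu$ whose lengths are less than $k$. Here $L(\mu)$ has the same Drinfeld polynomials as the top composition factor of the tensor product of the corresponding fundamental modules. Let $\mu^*$ be obtained from $\mu$ by replacing each $[a;l]$ with $[aq^{2l};k-l]$.

\medskip
Our answer is geometric. Fix distinct primes $p,\ell$, an isomorphism $\Ql\cong\C$, and a square root of $p$. By a {\it graded space} we mean a finite-dimensional $\F_p$-space $C=\bigoplus_{a\in\C^\times}C_a$. Set
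\[
E(C)=\bigoplus_a\Hom(C_a,C_{aq^2}),\qquad G(C)=\prod_a GL(C_a).
\]
The Jordan chains of $D\in E(C)$ form a multisegment, which determines the $G(C)$-orbit of $D$. Write $\cO_\mu\subseteq E(C(\mu))$ for the orbit with multisegment $\mu$, and $\IC_\mu$ for its intersection complex, normalized to have weight $0$. Call $D$ {\it free} if all its Jordan chains have length exactly $k$.

\begin{definition}\label{def:e}
\rm Let $\cK$ be a mixed $\ell$-adic complex and $\mathcal I$ a geometrically simple perverse sheaf. Define
\[
e_i(\cK;\mathcal I)=\sum_{u}\bigl[\gr^W_u\,\pH^{u+i}(\cK):\mathcal I\bigr].
\]
Here $\pH$ is perverse cohomology, $W$ is the weight filtration, and multiplicities are taken over $\overline\F_p$. Thus $e_i$ counts the occurrences of $\mathcal I$ whose degree exceeds their weight by $i$.
\end{definition}

\begin{theorem}\label{thm:main}
Let $L(\mu),L(\mu')$ be irreducible modules in $\cat$. Put $C'=C(\mu')$ and $C''=C(\mu^*)$. Let $Z$ be the variety of free $D\in E(C'\oplus C'')$ such that $DC''\subseteq C''$. Let $\pi:Z\to E(C')\times E(C'')$ send $D$ to its diagonal blocks. Then for all $i\geq0$,
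\[
\dim\Ext^i\bigl(L(\mu),L(\mu')\bigr)=e_i\bigl(\pi_!\Ql\,;\ \IC_{\mu'}\boxtimes\IC_{\mu^*}\bigr).
\]
In particular, the direct sum of all the groups $\Ext^i(L(\mu),L(\mu'))$ is finite-dimensional.
\end{theorem}

For $k=2$ the perverse sheaves can be eliminated. Let $L,L'$ be irreducible $\ut$-modules in $\cat$, with Drinfeld polynomials
\[
P(z)=\prod_a(1-az)^{w_a},\qquad P'(z)=\prod_a(1-az)^{w'_a}.
\]
Abbreviate $a^{\pm}=aq^{\pm2}$, and put $m=(\deg P+\deg P')/2$.

\begin{definition}\label{def:X}
\rm Put $W_a=\C^{w_a}$, $W'_a=\C^{w'_a}$ and $C_a=W'_a\oplus W_{a^-}$. Let $\epsilon:W_{a^+}\to W_a$ and $\epsilon':W'_{a^+}\to W'_a$ be given by the rectangular matrices with $1$ on the main diagonal and $0$ elsewhere. For a family $Y$ of linear maps $Y_a:W_a\to W'_a$, define
\[
T_Y:C_{a^+}\to C_a,\qquad (v',v)\mapsto(\epsilon'v'+Y_av,\ \epsilon v).
\]
Let $X(L,L')$ be the variety of pairs $(Y,B)$, where $B$ is a family of subspaces $B_a\subseteq C_a$ such that
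\[
B_a\oplus B_{a^+}\longrightarrow C_a,\qquad (x,y)\mapsto x+T_Yy
\]
is an isomorphism for every $a$.
\end{definition}

The dimensions of the $B_a$ are forced. So $X(L,L')$ is open in a product of Grassmannians and an affine space.

\begin{theorem}\label{thm:sl2}
Assume $k=2$ and put $X=X(L,L')$. Then for all $i\geq0$,
\[
\dim\Ext^i(L,L')=\sum_n\dim\gr^W_{n+m-i}H^n(X,\mathbb Q),
\]
where $W$ is Deligne's weight filtration.
\end{theorem}

\begin{theorem}\label{thm:crit}
Assume $k=2$. The following are equivalent.
\begin{enumerate}
\item[{\rm (i)}] $\Ext^i(L,L')\neq0$ for some $i$.
\item[{\rm (ii)}] There are integers $\delta_a$ with $-w_a\leq\delta_a\leq w'_a$ such that
\[
P'(z)=P(z)\prod_a\bigl((1-az)(1-aq^2z)\bigr)^{\delta_a}.
\]
\end{enumerate}
Suppose these hold. Then $\dim\Ext^m(L,L')=1$, and $\Ext^i(L,L')=0$ for $i>m$.
\end{theorem}

\begin{example}
\rm Let $V$ be an evaluation module for $\ut$, and take $L=L'=V^{\otimes n}$. If $\dim V=2$, then $X=GL_n$ and $\dim\Ext^i(L,L)=\binom ni$. If $\dim V=3$, then $X$ is the product of an affine space and
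\[
\{(M,N)\in{\rm Mat}_n\times{\rm Mat}_n\mid \det(1+MN)\neq0\}.
\]
For $n=1$ this gives $\dim\Ext^i(V,V)=1$ for $i=0,1,2$.
\end{example}

\begin{remark}
\rm No reality or primality is assumed in Theorem \ref{thm:main}. On the other hand, our formulas are geometric, and we do not obtain a closed combinatorial expression for every dimension. Outside type $A$ we treat only the subcategories described in Section 10.
\end{remark}

The paper is arranged as follows. Section 2 lists the facts we quote, and Section 3 sketches the argument. Sections 4--7 prove Theorem \ref{thm:main}. Sections 8 and 9 prove Theorems \ref{thm:sl2} and \ref{thm:crit}. Section 10 concerns other types and Hecke algebras.

Several ideas come from earlier work. Section 4 adapts to the whole of $\cat$ Fujita's use \cite{F} of the cell filtration of Beck and Nakajima \cite{BN}. Reading extensions off weights goes back to \cite{BGS}, and the construction in Section 6 is a weight tower in the sense of Bondarko \cite{Bo}. The homological theory of quiver Hecke algebras is due to Kato \cite{K1,K2} and to Brundan, Kleshchev and McNamara \cite{BKM}. Lemma \ref{lem:gl} is a known fact about prehomogeneous spaces \cite{DG}. The appearance of acyclic complexes for $k=2$ is suggested by the derived Hall algebra of \cite{HL}.

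\section{Preliminaries}

Let $Q$ be a disjoint union of Dynkin quivers. Fix a dimension vector, with representation space $E$ and group $G$. Let $\cL$ be the direct sum of Lusztig's flag sheaves on $E$, normalized to be self-dual of weight $0$. All groups $\Ext_G$ are computed over $\overline\F_p$, so Frobenius acts on them. For a $G$-equivariant mixed complex $\cK$, put
\[
R=\Ext^*_G(\cL,\cL),\qquad N(\cK)=\Ext^*_G(\cK,\cL).
\]
Then $N(\cK)$ is a finitely generated graded $R$-module. We write $\Ext_R$ for the sum of the Ext groups over all grading shifts.

Call $\cK$ {\it balanced} if Frobenius acts on $\Ext^j_G(\cK,\cL)$ as $p^{j/2}$ for all $j$. Write $\cK\sim\cK'$ if $\cK'\cong\cK[s](s/2)$ for some $s$. This relation preserves both balance and the numbers $e_i$.

\begin{lemma}\label{lem:klr}
{\rm \cite{VV,R,K1,K2}}
\begin{enumerate}
\item[{\rm (i)}] $R$ is the quiver Hecke algebra. It has finite global dimension and is finite over its center. The complex $\cL$ is balanced.
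\item[{\rm (ii)}] Up to shift, the indecomposable graded projective modules are the $N(\IC_\nu)$, one for each orbit $\cO_\nu$. We write $S_\nu$ for the simple quotient of $N(\IC_\nu)$.
\item[{\rm (iii)}] The $\IC_\nu$ generate the equivariant derived category over $\overline\F_p$.
\end{enumerate}
\end{lemma}

Until Section 10, the quiver has vertices $a\in\C^\times$ and arrows $a\to aq^2$, so $E=E(C)$. Only finitely many vertices matter at a time.

Let $j_\nu:\cO_\nu\to E$ be the inclusion and put $\Delta_\nu=N(j_{\nu!}\Ql)$. Let $\nabla_\nu$ be the proper costandard module. It is the convolution product of the one-dimensional modules of the segments of $\nu$, taken in an order for which the socle is $S_\nu$.

\begin{lemma}\label{lem:std}
{\rm \cite{K1,K2,BKM}}
\begin{enumerate}
\item[{\rm (i)}] The complex $j_{\nu!}\Ql$ is balanced, and $\Delta_\nu$ has head $S_\nu$.
\item[{\rm (ii)}] Every composition factor $S_\eta$ of $\Delta_\nu$ or $\nabla_\nu$ satisfies $\cO_\nu\subseteq\overline{\cO}_\eta$. The factor $S_\nu$ occurs once in $\nabla_\nu$.
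\item[{\rm (iii)}] $\Ext^i_R(\Delta_\nu,\nabla_\eta)$ has dimension $1$ if $\nu=\eta$ and $i=0$, and vanishes otherwise.
\end{enumerate}
\end{lemma}

Suppose $C=C'\oplus C''$, and let $R',R''$ be the algebras for $C',C''$. Let $F\subseteq E(C)$ consist of the $D$ with $DC''\subseteq C''$. Let $\iota:F\to E(C)$ be the inclusion, and let $\kappa:F\to E(C')\times E(C'')$ take diagonal blocks. Put $\Res=\kappa_!\iota^*$. This functor is left adjoint to Lusztig's induction, up to $\sim$. Therefore, up to shift and twist,
\begin{equation}\label{eq:res}
N(\Res\cK)\ \text{is the restriction of}\ N(\cK)\ \text{to}\ R'\otimes R''.
\end{equation}
Here restriction includes truncation by the usual idempotent. It is exact and preserves projectives. Its right adjoint sends $M'\boxtimes M''$ to a convolution product \cite{LV}, which we write as $M'\circ M''$. This order of the factors agrees with (\ref{eq:norm}), because a subrepresentation of a Jordan chain is a final piece of it.

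\begin{lemma}\label{lem:sw}
{\rm \cite{CP2,KKK}, \cite{Ch,Ka}}
There is an exact functor $\cF$ from finite-dimensional graded modules over these quiver Hecke algebras to $\cat$. It ignores grading shifts and has the following properties.
\begin{enumerate}
\item[{\rm (i)}] $\cF(M'\circ M'')\cong\cF(M')\otimes\cF(M'')$.
\item[{\rm (ii)}] If $\nu$ has a segment of length greater than $k$, then $\cF(S_\nu)=\cF(\nabla_\nu)=0$.
\item[{\rm (iii)}] Otherwise, let $\mu$ be $\nu$ with its segments of length $k$ removed. Then $\cF(S_\nu)\cong L(\mu)$. Moreover $\cF(\nabla_\nu)$ is a tensor product of the fundamental modules belonging to $\mu$, and its socle is $L(\mu)$.
\end{enumerate}
\end{lemma}

\section{An outline of the proof for Theorem \ref{thm:main}}

Duality reduces the problem to computing $\Ext^i(\one,M)$, where $M$ is a tensor product of two irreducible modules. Such an $M$ lies in the image of $\cF$. However, $\cF$ does not preserve Ext groups: a segment of length $k$ has a self-extension, while its image $\one$ has none.

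The remedy is to replace $\one$ by the infinite-dimensional module $\Delta$ attached to the free orbit. We prove a vanishing theorem in $\cat$ and deduce that
\[
\Ext^i(\one,\cF M)\cong\Ext^i_R(\Delta,M).
\]
By adjunction, the right side becomes an Ext group from $N(\pi_!\Ql)$ to a simple module. Finally we lift a minimal projective resolution of $N(\pi_!\Ql)$ to sheaves. Its $i$th term records the constituents of $\pi_!\Ql$ whose degree exceeds their weight by $i$.

\section{A vanishing theorem}

Let $\Lambda$ be a finite set of dominant weights, closed downward in the dominance order. Let $\cat_\Lambda$ consist of the modules in $\cat$ all of whose dominant weights lie in $\Lambda$. These are the finite-dimensional modules for a unital quotient $A=A_\Lambda$ of the modified quantum loop algebra.

Choose a maximal $\lambda\in\Lambda$, and let $e\in A$ be the idempotent of weight $\lambda$. Put $S=eAe$ and $J=AeA$. Then $A/J=A_{\Lambda\setminus\{\lambda\}}$, and $Ae$ is the global Weyl module.

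\begin{lemma}\label{lem:bn}
{\rm \cite{BN,CP3,N}; see also \cite{F}}
\begin{enumerate}
\item[{\rm (i)}] $S$ is a ring of partially symmetric Laurent polynomials.
\item[{\rm (ii)}] $Ae$ and $eA$ are free $S$-modules of the same finite rank $r$. This rank is the dimension of a tensor product of fundamental modules with highest weight $\lambda$.
\item[{\rm (iii)}] Multiplication $Ae\otimes_SeA\to J$ is an isomorphism.
\item[{\rm (iv)}] The fiber of $Ae$ at a general maximal ideal of $S$ is irreducible.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:trunc}
For $M,M'\in\cat_\Lambda$, the natural map $\Ext^i_{\cat_\Lambda}(M,M')\to\Ext^i(M,M')$ is an isomorphism.
\end{lemma}
\pf
Every Yoneda extension lies in some $\cat_\Lambda$. It therefore suffices to compare $\cat_{\Lambda\setminus\{\lambda\}}$ with $\cat_\Lambda$.

Let $\widehat A$ be the completion of $A$ with respect to its ideals of finite codimension. Ext groups in $\cat_\Lambda$ may be computed with projective pseudocompact $\widehat A$-modules. The quotient of $\widehat A$ by the closure $\overline J$ of $J$ is the completion of $A/J$.

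We claim that $\overline J\cong(\widehat Ae)^r$ as a left module. View $J=Ae\otimes_SeA$ as an $S$-module through the middle factor. It is enough to show that the topology induced on $J$ is defined by the submodules $IJ$, where $I$ runs over the ideals of finite codimension in $S$.

If $\mathfrak a\subseteq A$ is an ideal of finite codimension, then $IJ\subseteq\mathfrak a$ for $I=\mathfrak a\cap S$. Conversely, let $I$ be given. By Lemma \ref{lem:bn}(ii),(iv), the pairing $eA\times Ae\to S$ is nondegenerate at a general point. So the $S$-linear map $J\to\End_S(Ae)$ is injective. By the Artin--Rees lemma, there is an $n$ such that
\[
J\cap I^n\End_S(Ae)\subseteq IJ.
\]
Hence the annihilator of the finite-dimensional module $Ae/AeI^n$ meets $J$ inside $IJ$. This proves the claim.

We now have a projective resolution
\[
0\to(\widehat Ae)^r\to\widehat A\to\widehat A/\overline J\to0.
\]
If $M'\in\cat_{\Lambda\setminus\{\lambda\}}$, then $eM'=0$, so $\Ext^i_{\widehat A}(\widehat A/\overline J,M')=0$ for $i>0$. The same then holds for every projective pseudocompact $\widehat A/\overline J$-module. Consequently a projective resolution over $\widehat A/\overline J$ also computes $\Ext_{\widehat A}(-,M')$.
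\epf

\begin{lemma}\label{lem:van}
We have $\Ext^i(\one,\one)=0$ for $i>0$. If $M$ is one of the modules $\cF(\nabla_\nu)$ in Lemma \ref{lem:sw}(iii) and $\mu$ is nonempty, then $\Ext^i(\one,M)=0$ for all $i$.
\end{lemma}
\pf
The first assertion follows from Lemma \ref{lem:trunc}, since $\cat_{\{0\}}$ is semisimple.

For the second, let $\lambda\neq0$ be the highest weight of $M$. Let $\Lambda$ consist of $0$ and the dominant weights $\leq\lambda$. The functor $\Hom_S(eA,-)$ is exact by Lemma \ref{lem:bn}(ii), and it is right adjoint to the exact functor of multiplication by $e$.

The space $eM$ has dimension $1$ and lies in the simple socle of $M$. So the unit $M\to\Hom_S(eA,eM)$ is injective. Both sides have dimension $r$, so it is an isomorphism. By adjunction, $\Ext^i_{\cat_\Lambda}(\one,M)$ is an Ext group of $S$-modules whose first argument is $e\one=0$. Now apply Lemma \ref{lem:trunc}.
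\epf

\section{Passage to the quiver Hecke algebra}

Fix a graded space $C$. The free elements of $E(C)$, if there are any, form a single orbit $\cO$. Write $j:\cO\to E(C)$ for the inclusion and put $\Delta=N(j_!\Ql)$. If there are no free elements, then $\cO$ is empty and $\Delta=0$.

\begin{theorem}\label{thm:comp}
For every finite-dimensional graded $R$-module $M$ and all $i$,
\[
\Ext^i_R(\Delta,M)\cong\Ext^i(\one,\cF M).
\]
\end{theorem}
\pf
Both sides are cohomological $\delta$-functors of $M$.

The left side is effaceable in positive degrees. Indeed, $M$ embeds in a finite sum of shifts of the graded dual of $R$. This sum is injective and is a union of finite-dimensional submodules. Also $\Ext^i_R(\Delta,-)$ commutes with such unions, because $\Delta$ has a finite resolution by finitely generated projectives. So the left side is a universal $\delta$-functor.

We construct a morphism in degree $0$. There is nothing to do if $\Delta=0$, so assume $\cO=\cO_\omega$ is nonempty. Freeness is an open condition on the variety $\{D^k=0\}$. Hence any other orbit whose closure contains $\cO$ has a segment of length greater than $k$.

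Let $\mathfrak m$ be the ideal of positive degree elements of the center of $R$. By Lemmas \ref{lem:std}(ii) and \ref{lem:sw}, every composition factor of $\cF(\Delta/\mathfrak m^n\Delta)$ is trivial. By Lemma \ref{lem:van}, this module is a direct sum of trivial modules. As $n$ varies, these modules form an inverse system with surjective maps. We may therefore choose compatible homomorphisms
\[
v_n:\one\to\cF(\Delta/\mathfrak m^n\Delta)
\]
lifting an isomorphism $\one\to\cF(S_\omega)$. Any homogeneous map $f:\Delta\to M$ factors through some $\Delta/\mathfrak m^n\Delta$. Send $f$ to $\cF(f)v_n$. This is natural in $M$, so it extends to a morphism of $\delta$-functors.

Next we show that this morphism is an isomorphism for $M=\nabla_\nu$. If $\cO_\nu\neq\cO$, both sides vanish, by Lemmas \ref{lem:std}(iii), \ref{lem:sw} and \ref{lem:van}. If $\nu=\omega$, both sides have dimension $1$ and are concentrated in degree $0$. In this case the composite $\Delta\to S_\omega\to\nabla_\omega$ has nonzero image, by the choice of $v_n$.

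The composition factors of $\nabla_\nu/S_\nu$ belong to strictly larger orbits. By descending induction on orbits and the five lemma, the morphism is an isomorphism for every simple module, and then for every $M$.
\epf

\section{Resolutions and weights}

In this section $Q$ is any disjoint union of Dynkin quivers.

\begin{theorem}\label{thm:wt}
Let $\cK$ be a balanced $G$-equivariant mixed complex on $E$. Then for all $i$ and $\nu$,
\[
\dim\Ext^i_R(N(\cK),S_\nu)=e_i(\cK;\IC_\nu).
\]
\end{theorem}
\pf
We define balanced complexes $\cK_0,\cK_1,\ldots$, starting with $\cK_0=\cK$. Given $\cK_n$, choose a graded projective cover of $N(\cK_n)$. By Lemma \ref{lem:klr}(ii), it has the form
\[
N(\cP_n)\to N(\cK_n),
\]
where $\cP_n$ is a finite direct sum of complexes $\IC_\eta[s](s/2)$. In particular $\cP_n$ is pure of weight $0$.

The cover is induced by a morphism $\cK_n\to\cP_n$ over $\overline\F_p$. This morphism is fixed by Frobenius, since $\cK_n$ is balanced. It therefore comes from a morphism over $\F_p$ \cite[5.1.2]{BBD}. Let $\cK_{n+1}$ be the cone of such a morphism. Since the cover is surjective, we obtain an exact sequence
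\[
0\to N(\cK_{n+1})\to N(\cP_n)\to N(\cK_n)\to0
\]
compatible with Frobenius. So $\cK_{n+1}$ is balanced.

The modules $N(\cP_n)$ form a minimal projective resolution of $N(\cK)$. Hence
\begin{equation}\label{eq:min}
\dim\Ext^i_R(N(\cK),S_\nu)=\sum_u\bigl[\pH^u(\cP_i):\IC_\nu\bigr].
\end{equation}
By Lemma \ref{lem:klr}(i), we have $N(\cK_n)=0$ for large $n$. Then $\cK_n=0$ by Lemma \ref{lem:klr}(iii). Thus the triangles $\cK_n\to\cP_n\to\cK_{n+1}$ give a convergent spectral sequence
\[
E_1^{n,u}=\pH^u(\cP_n)\ \Longrightarrow\ \pH^{n+u}(\cK).
\]

The differential $d_1$ is induced by the composite $\cP_n\to\cK_{n+1}\to\cP_{n+1}$. By minimality, no component of this composite is an isomorphism between indecomposable summands over $\overline\F_p$. So $d_1=0$. The term $E_1^{n,u}$ is pure of weight $u$, and $d_t$ changes $u$ by $1-t$. So $d_t=0$ for $t\geq2$ as well.

It follows that $\gr^W_u\pH^{u+i}(\cK)\cong\pH^u(\cP_i)$. Combine this with (\ref{eq:min}).
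\epf

\section{The proof of Theorem \ref{thm:main}}

Let $L(\mu)^*$ be the dual for which the coevaluation is a map $\one\to L(\mu)\otimes L(\mu)^*$. By (\ref{eq:norm}), the dual of $V[a;l]$ is $V[aq^{2l};k-l]$. The formula for the Drinfeld polynomials of a dual module then gives $L(\mu)^*\cong L(\mu^*)$. Tensoring with a module is exact and has exact adjoints, so
\[
\Ext^i(L(\mu),L(\mu'))\cong\Ext^i\bigl(\one,L(\mu')\otimes L(\mu^*)\bigr).
\]

By Lemma \ref{lem:sw}, we have $L(\mu')\otimes L(\mu^*)\cong\cF(S_{\mu'}\circ S_{\mu^*})$. Apply Theorem \ref{thm:comp} with $C=C'\oplus C''$, and then use adjunction and (\ref{eq:res}). This gives
\begin{eqnarray*}
\Ext^i(L(\mu),L(\mu'))&\cong&\Ext^i_R(\Delta,\ S_{\mu'}\circ S_{\mu^*})\\
&\cong&\Ext^i_{R'\otimes R''}\bigl(N(\Res j_!\Ql),\ S_{\mu'}\boxtimes S_{\mu^*}\bigr).
\end{eqnarray*}

Since $Z=F\cap\cO$, base change gives $\Res j_!\Ql=\pi_!\Ql$. This complex is balanced by Lemma \ref{lem:std}(i) and (\ref{eq:res}). Finally, $R'\otimes R''$ is the quiver Hecke algebra of a disjoint union of two quivers. So Theorem \ref{thm:wt} applies and yields the formula. The finiteness assertion holds because $\pi_!\Ql$ has finitely many perverse constituents.
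\epf

\section{A Fourier transform}

Fix a nontrivial character $\psi$ of $\F_p$, with Artin--Schreier sheaf $\cL_\psi$. Let $\Phi$ be the Fourier--Deligne transform \cite{La}, taken without shift or twist. For a vector space $E$, the stalk of $\Phi\cK$ at $T\in E^*$ is
\[
R\Gamma_c\bigl(E,\cK\otimes\cL_\psi(\langle T,-\rangle)\bigr).
\]
Up to $\sim$, the functor $\Phi$ preserves perversity and weights. It commutes with Verdier duality, up to $\sim$ and inversion of $\psi$.

By a {\it line of defect $n$} we mean a one-dimensional Frobenius module placed in a degree that exceeds its weight by $n$.

\begin{lemma}\label{lem:gl}
Let $h:GL_n\to{\rm Mat}_n$ be the inclusion, and identify ${\rm Mat}_n$ with its dual by the trace form. Then $\Phi(h_!\Ql)\cong h_*\Ql\otimes\mathfrak l$, where $\mathfrak l$ is a line of defect $n$.
\end{lemma}
\pf
We first compute the stalk at the identity. Let $U$ be the group of upper unitriangular matrices. On a coset $gU$ the trace is an affine function, and it is constant only if $g$ is upper triangular. So only the upper triangular matrices contribute, and the stalk is
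\[
R\Gamma_c(\mathbb G_m,\cL_\psi)^{\otimes n}\otimes R\Gamma_c(U,\Ql).
\]
This is one-dimensional, of degree $n^2$ and weight $n(n-1)$. Call it $\mathfrak l$. By equivariance, $\Phi(h_!\Ql)$ is constant on $GL_n$ with stalk $\mathfrak l$.

It remains to show that the costalks of $\Phi(h_!\Ql)$ vanish at singular matrices. By duality, it is the same to show that the stalks of $\Phi(h_*\Ql)$ vanish there. Let $T$ be singular. After changing bases, we may assume that $\tr(TD)$ does not involve the last column of $D$. Let $f$ be the projection that forgets this column, and let $i$ be its zero section. The complex $h_*\Ql$ is equivariant under scaling of the last column. So the contraction principle gives $f_!h_*\Ql\cong i^!h_*\Ql$. This is zero, because the image of $i$ misses $GL_n$. Hence the stalk at $T$ vanishes.
\epf

Now assume $k=2$. Then $\cO$ is the set of acyclic differentials on $C$. It is nonempty exactly when the equations
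\begin{equation}\label{eq:b}
b_a+b_{a^+}=\dim C_a
\end{equation}
have a finitely supported solution in nonnegative integers. Such a solution is unique. Assume it exists, and put $\mathcal G=\prod_a{\rm Gr}(b_a,C_a)$.

Identify $E(C)^*$ with $\bigoplus_a\Hom(C_{a^+},C_a)$ by the trace form. Let $\mathcal X\subseteq E(C)^*\times\mathcal G$ be the open set of pairs $(T,B)$ such that $T$ induces isomorphisms $B_{a^+}\to C_a/B_a$ for all $a$. Let $\rho:\mathcal X\to E(C)^*$ be the projection.

\begin{lemma}\label{lem:four}
We have $\Phi(j_!\Ql)\sim\rho_*\Ql\otimes\mathfrak l$, where $\mathfrak l$ is a line of defect $\frac12\dim C$.
\end{lemma}
\pf
Consider the subbundle
\[
\mathcal V=\bigoplus_a\Hom(C_a/B_a,B_{a^+})
\]
of the trivial bundle $E(C)\times\mathcal G$. Let $\mathcal V^\circ\subseteq\mathcal V$ and $\mathcal V^{*\circ}\subseteq\mathcal V^*$ be the open sets on which all components are invertible. The map $D\mapsto(D,\ker D)$ identifies $\cO$ with $\mathcal V^\circ$.

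Apply Lemma \ref{lem:gl} along the fibers of $\mathcal V$. The transform of the extension by zero of $\Ql$ from $\mathcal V^\circ$ is the $*$-extension of a rank one sheaf on $\mathcal V^{*\circ}$. That sheaf is constant, because $\mathcal V^{*\circ}$ is a single $G(C)$-orbit with connected stabilizers. Its stalk is a line of defect $\sum_ab_a=\frac12\dim C$.

Fourier transform turns direct image along $\mathcal V\to E(C)\times\mathcal G$ into inverse image along the transpose $E(C)^*\times\mathcal G\to\mathcal V^*$. The transpose is smooth, so inverse image along it commutes with $*$-extension. The preimage of $\mathcal V^{*\circ}$ is $\mathcal X$. Finally, $\Phi$ commutes with direct image along the projective variety $\mathcal G$.
\epf

\section{The proofs of Theorems \ref{thm:sl2} and \ref{thm:crit}}

\noindent {\bf Proof of Theorem \ref{thm:sl2}:}
Definition \ref{def:X} makes sense over $\mathbb Z$. For large $p$, Deligne's weights on the cohomology of $X$ agree with the Frobenius weights on the cohomology of its reduction \cite{D}. So we may work over $\F_p$.

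In Theorem \ref{thm:main} we now have $C'_a=W'_a$ and $C''_a=W_{a^-}$, and $\frac12\dim C=m$. If (\ref{eq:b}) has no solution, then $Z$ and $X$ are both empty and we are done. Assume it has one.

All segments of $\mu'$ and $\mu^*$ have length $1$. Hence $\IC_{\mu'}\boxtimes\IC_{\mu^*}$ is the skyscraper at the origin, and its Fourier transform is constant. Every other simple equivariant perverse sheaf is transformed into the intersection complex of an orbit that is not open.

The point $\varepsilon=(\epsilon',\epsilon)$ of $E(C')^*\times E(C'')^*$ lies in the open orbit, since all composites of its components have maximal rank. Let $H$ be the stalk of $\Phi(\pi_!\Ql)$ at $\varepsilon$. By Theorem \ref{thm:main} and the preceding paragraph,
\begin{equation}\label{eq:stalk}
\dim\Ext^i(L,L')=\sum_u\dim\gr^W_uH^{u+i}.
\end{equation}

We compute $H$. Let $\Res^+$ be the functor $\kappa_!\iota^*$ on $E(C)^*$, formed with the subspace of those $T$ that preserve $C''$. Let $\iota^-,\kappa^-$ be the corresponding maps for the subspace of those $T$ that preserve $C'$.

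Fourier transform exchanges direct and inverse images along transposed linear maps. The annihilator of $F$ consists of the $T$ whose only nonzero block goes from $C'$ to $C''$. It follows that $\Phi\Res\sim\Res^+\Phi$. On equivariant complexes, Braden's theorem \cite{Br} gives $\Res^+\cong\kappa^-_*(\iota^-)^!$. Using Lemma \ref{lem:four}, we obtain
\[
\Phi(\pi_!\Ql)\sim\kappa^-_*(\iota^-)^!\rho_*\Ql\otimes\mathfrak l.
\]

The cohomology sheaves of this complex are lisse on the open orbit. So its stalk and costalk at $\varepsilon$ agree up to $\sim$. The fiber of $\kappa^-$ over $\varepsilon$ is the affine space of the operators $T_Y$, and its preimage under $\rho$ is $X$. Both $X$ and $\mathcal X$ are smooth. Base change therefore gives
\[
H\sim R\Gamma(X,\Ql)\otimes\mathfrak l.
\]

The line $\mathfrak l$ has defect $m$. So a class of weight $u$ in $H^n(X)$ contributes to (\ref{eq:stalk}) exactly when $i=n-u+m$. This is the required formula.
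\epf

\noindent {\bf Proof of Theorem \ref{thm:crit}:}
If $X$ is empty, all the Ext groups vanish by Theorem \ref{thm:sl2}.

Suppose $X$ is nonempty. It is smooth and irreducible, so the weights on $H^n(X)$ are at least $n$. Hence $\Ext^i(L,L')=0$ for $i>m$, and
\[
\dim\Ext^m(L,L')=\sum_n\dim W_nH^n(X).
\]

The space $\bigoplus_nW_nH^n(X)$ is the image of the cohomology of any smooth compactification of $X$. Take the product of $\mathcal G$ and a projective space compactifying the space of the $Y$. The hyperplane class restricts to zero. So the image is generated as a ring by the Chern classes of the bundles $B_a$. On $X$, each $B_a\oplus B_{a^+}$ is trivial, and all but finitely many $B_a$ are zero. By induction along $a,a^+,a^{++},\ldots$, all Chern classes of positive degree vanish. Therefore $\dim\Ext^m(L,L')=1$.

It remains to show that $X$ is nonempty if and only if (ii) holds. Nonemptiness requires a nonnegative solution of (\ref{eq:b}). Given one, $X$ is cut out of an irreducible variety by one open condition for each $a$. So $X$ is nonempty if and only if each of these conditions can be met separately. The condition at $a$ can be met exactly when $T_Y:C_{a^+}\to C_a$ has rank at least $b_{a^+}$ for general $Y$.

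This general rank is
\[
{\rm rank}\,\epsilon'+{\rm rank}\,\epsilon+\min(\dim{\rm coker}\,\epsilon',\ \dim\ker\epsilon),
\]
where $\epsilon':W'_{a^+}\to W'_a$ and $\epsilon:W_a\to W_{a^-}$. Both of these maps have maximal rank, so the expression equals
\[
\min(\dim C_a,\ \dim C_{a^+},\ w_a+w'_a).
\]
By (\ref{eq:b}), $b_{a^+}$ never exceeds the first two entries. Thus $X$ is nonempty if and only if (\ref{eq:b}) has an integer solution with $0\leq b_{a^+}\leq w_a+w'_a$ for all $a$.

Put $\delta_a=b_{a^+}-w_a$. Then (\ref{eq:b}) becomes $w'_a-w_a=\delta_a+\delta_{a^-}$, and the inequalities become $-w_a\leq\delta_a\leq w'_a$. This is (ii).
\epf

\section{Other types and Hecke algebras}

Theorem \ref{thm:wt} also determines the Ext groups between the simple modules of the quiver Hecke algebra itself. Let $Q$ be any Dynkin quiver, and keep the notation $E,G,R$ of Section 2. Define
\[
\alpha:G\times E\to E\times E,\qquad (g,x)\mapsto(x,gx).
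\]

\begin{theorem}\label{thm:klr}
For all orbits $\cO_\nu,\cO_\eta$ in $E$ and all $i\geq0$,
\[
\dim\Ext^i_R(S_\nu,S_\eta)=e_i\bigl(\alpha_!\Ql\,;\ \IC_\nu\boxtimes\IC_\eta\bigr).
\]
\end{theorem}
\pf
Modulo $G\times G$, the map $\alpha$ is the diagonal of the stack $[E/G]$. So adjunction gives, up to shift and twist,
\[
\Ext^*_{G\times G}(\alpha_!\Ql,\ \cL\boxtimes\cL)\cong\Ext^*_G(\mathbb D\cL,\cL)\cong R.
\]
In particular $\alpha_!\Ql$ is balanced. One copy of $R$ acts on the right side by left multiplication. The other acts by right multiplication, through the antiautomorphism induced by Verdier duality. Each $\IC_\nu$ is self-dual, so this antiautomorphism identifies $S_\nu$ with its linear dual. Consequently
\[
\Ext^i_{R\otimes R}\bigl(N(\alpha_!\Ql),\ S_\nu\boxtimes S_\eta\bigr)\cong\Ext^i_R(S_\nu,S_\eta),
\]
both sides being the Hochschild cohomology of $R$ with coefficients in $\Hom_\C(S_\nu,S_\eta)$. Now apply Theorem \ref{thm:wt} to the disjoint union of two copies of $Q$.
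\epf

Since $R$ is finite over its Noetherian center, these groups are also the Yoneda Ext groups in the category of finite-dimensional nilpotent $R$-modules. For a quantum loop algebra of type $ADE$, the sum of these categories over all dimension vectors is equivalent to the Hernandez--Leclerc category $\cat_Q$ \cite{F}. So Theorem \ref{thm:klr} gives all Ext groups between irreducible modules, computed in $\cat_Q$.

For an equioriented quiver of type $A$, the same categories are the blocks of finite-dimensional modules for the affine Hecke algebras of $GL_n$, with parameter not a root of unity \cite{R}. So Theorem \ref{thm:klr} also gives the Ext groups between any two irreducible modules for those algebras.

\begin{thebibliography}{BKM}

\bibitem[BN]{BN} J. Beck and H. Nakajima, Crystal bases and two-sided cells of quantum affine algebras, {\it Duke Math. J.} 123 (2004).

\bibitem[BBD]{BBD} A. Beilinson, J. Bernstein and P. Deligne, Faisceaux pervers, {\it Ast\'erisque} 100 (1982).

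\bibitem[BGS]{BGS} A. Beilinson, V. Ginzburg and W. Soergel, Koszul duality patterns in representation theory, {\it J. Amer. Math. Soc.} 9 (1996).

\bibitem[BT]{BT} G. Benkart and P. Terwilliger, Irreducible modules for the quantum affine algebra $\ut$ and its Borel subalgebra, {\it J. Algebra} 282 (2004).

\bibitem[Bo]{Bo} M. Bondarko, Weight structures vs. $t$-structures; weight filtrations, spectral sequences, and complexes, {\it J. K-Theory} 6 (2010).

\bibitem[Br]{Br} T. Braden, Hyperbolic localization of intersection cohomology, {\it Transform. Groups} 8 (2003).

\bibitem[BKM]{BKM} J. Brundan, A. Kleshchev and P. McNamara, Homological properties of finite-type Khovanov--Lauda--Rouquier algebras, {\it Duke Math. J.} 163 (2014).

\bibitem[Ch]{Ch} V. Chari, Braid group actions and tensor products, {\it Int. Math. Res. Not.} (2002).

\bibitem[CMY]{CMY} V. Chari, A. Moura and C. Young, Prime representations from a homological perspective, arXiv:1112.6376.

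\bibitem[CP1]{CP1} V. Chari and A. Pressley, Quantum affine algebras, {\it Comm. Math. Phys.} 142 (1991).

\bibitem[CP2]{CP2} V. Chari and A. Pressley, Quantum affine algebras and affine Hecke algebras, {\it Pacific J. Math.} 174 (1996).

\bibitem[CP3]{CP3} V. Chari and A. Pressley, Weyl modules for classical and quantum affine algebras, {\it Represent. Theory} 5 (2001).

\bibitem[D]{D} P. Deligne, Poids dans la cohomologie des vari\'et\'es alg\'ebriques, {\it Proc. ICM Vancouver} (1974).

\bibitem[DG]{DG} J. Denef and A. Gyoja, Character sums associated to prehomogeneous vector spaces, {\it Compositio Math.} 113 (1998).

\bibitem[EM]{EM} P. Etingof and A. Moura, Elliptic central characters and blocks of finite dimensional representations of quantum affine algebras, {\it Represent. Theory} 7 (2003).

\bibitem[F]{F} R. Fujita, Affine highest weight categories and quantum affine Schur--Weyl duality of Dynkin quiver types, arXiv:1710.11288.

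\bibitem[HL]{HL} D. Hernandez and B. Leclerc, Quantum Grothendieck rings and derived Hall algebras, {\it J. Reine Angew. Math.} 701 (2015).

\bibitem[KKK]{KKK} S.-J. Kang, M. Kashiwara and M. Kim, Symmetric quiver Hecke algebras and R-matrices of quantum affine algebras, {\it Invent. Math.} 211 (2018).

\bibitem[Ka]{Ka} M. Kashiwara, On level-zero representations of quantized affine algebras, {\it Duke Math. J.} 112 (2002).

\bibitem[K1]{K1} S. Kato, Poincar\'e--Birkhoff--Witt bases and Khovanov--Lauda--Rouquier algebras, {\it Duke Math. J.} 163 (2014).

\bibitem[K2]{K2} S. Kato, An algebraic study of extension algebras, {\it Amer. J. Math.} 139 (2017).

\bibitem[Ko]{Ko} R. Kodera, Extensions between finite-dimensional simple modules over a generalized current Lie algebra, {\it Transform. Groups} 15 (2010).

\bibitem[LV]{LV} A. Lauda and M. Vazirani, Crystals from categorified quantum groups, {\it Adv. Math.} 228 (2011).

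\bibitem[La]{La} G. Laumon, Transformation de Fourier, constantes d'\'equations fonctionnelles et conjecture de Weil, {\it Publ. Math. IH\'ES} 65 (1987).

\bibitem[N]{N} H. Nakajima, Extremal weight modules of quantum affine algebras, {\it Adv. Stud. Pure Math.} 40 (2004).

\bibitem[R]{R} R. Rouquier, Quiver Hecke algebras and 2-Lie algebras, {\it Algebra Colloq.} 19 (2012).

\bibitem[VV]{VV} M. Varagnolo and E. Vasserot, Canonical bases and KLR-algebras, {\it J. Reine Angew. Math.} 659 (2011).

\end{thebibliography}

\end{document}
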